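\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}

\title{On the tangent class of a matroid: a proof by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng attached a tangent $K$-class to every loopless matroid, gave two formulas for its Chern class, and showed that it satisfies Hirzebruch--Riemann--Roch and determines the Chow polynomial. That proof starts from complex wonderful varieties and reaches other matroids by valuativity. We give a short proof of the whole theorem that treats all matroids at once. It rests on a telescoping sum, a residue computation, and restriction to the divisor of a flat.
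\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a loopless matroid of rank $r\ge1$ on an $n$-element set $E$, and let $\Bbbk$ be any field. The Bergman fan of $M$ defines an open toric subvariety $i_M\colon X_M\hookrightarrow X_E$ of the permutahedral variety. We write $A^*(M)$ and $K(M)$ for the Chow ring and $K$-ring of $X_M$. If a subspace $L\subseteq\Bbbk^E$ realizes $M$, these are also the rings of the wonderful compactification $W_L\subseteq X_M$ of De Concini and Procesi \cite{DCP}.

Even without a realization, $A^*(M)$ has a degree map, by Adiprasito, Huh, and Katz \cite{AHK}, and $K(M)$ has an Euler characteristic $\chi$, by Larson, Li, Payne, and Proudfoot \cite{LLPP}. Cheng \cite{Che25} added a tangent class, built from the tautological class $Q_M$ of Berget, Eur, Spink, and Tseng \cite{BEST}. Our purpose is to give a simpler proof of Cheng's main theorem. In its statement, $\alpha$ is the hyperplane class and $S_j$ is the sum of the generators $x_F$ over the flats of rank $r-j$.

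\begin{theorem}[{Tangent class, Todd class, and Chow polynomial, \cite[Theorem 1.1]{Che25}}]\label{thm:main}
Let $\widetilde T_M=[T_{X_E}]-Q_M\in K(X_E)$, let $T_M=i_M^*\widetilde T_M$, and let $\Omega_M=T_M^\vee$.
\begin{enumerate}
\item \emph{Realizable compatibility.} If $L$ realizes $M$, then $T_M$ restricts to the class of the tangent bundle of $W_L$ (Proposition~\ref{prop:realizable}).
\item \emph{Chern class.} We have
\[
c(T_M)=\prod_{i=1}^{r-1}(1+S_i)\prod_{i=0}^{r-1}\Bigl(1+\alpha-\sum_{j=1}^iS_j\Bigr)=C_{r-1}(\alpha,S_1,\dots,S_{r-2}),
\]
where the polynomials $C_m$ are given by the recursion \eqref{eq:Cm} (Corollary~\ref{cor:product} and Theorem~\ref{thm:recursive}).
\item \emph{Todd class and HRR.} For all $\xi\in K(M)$ we have $\chi(\xi)=\deg(\ch(\xi)\td(T_M))$. That is, $\td(T_M)$ is the Todd class of the matroid Hirzebruch--Riemann--Roch formula (Theorem~\ref{thm:HRR}).
\item \emph{Chow polynomial.} For all $p\ge0$,
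\[
\dim A^p(M)=(-1)^p\chi(\wedge^p\Omega_M)=(-1)^p\deg\bigl(\ch(\wedge^p\Omega_M)\td(T_M)\bigr)
\]
(Theorems~\ref{thm:chow} and~\ref{thm:HRR}).
\end{enumerate}
\end{theorem}

In \cite{Che25}, parts (3) and (4) and the recursive formula are first obtained on $W_L$, from the classical Hirzebruch--Riemann--Roch theorem, Hodge theory, and the Chern class formula for blow-ups. The relevant intersection numbers are then expanded in counts of flags to show that they are valuative. The general case follows from this, the valuativity of $\chi$ and of the Chow polynomial, and the decomposition of matroid polytopes into Schubert matroid polytopes. The later extensions to other building sets \cite{Che26,CL26} descend from the maximal building set, for which they refer to \cite{Che25}.

Our proof uses none of these ingredients. We write $T_M$ in terms of a list of divisors $u_1,\dots,u_r$. Restriction to a flat of rank $k$ cuts this list after its $k$th term, giving the lists of the two minors. Every multiplicative characteristic class of $T_M$ is a telescoping sum over the ranks (Lemma~\ref{lem:telescope}). For the total Chern class, this sum is the recursion in (2). For the Hirzebruch class, its degree is the usual recursion for the Chow polynomial. In particular $\deg\td(T_M)=1$, and one more induction on the rank gives (3). Beyond the definitions of the objects involved and basic toric geometry, we quote two standard facts: the monomial basis of $A^*(M)$ (Proposition~\ref{prop:FY}) and the pullback map to a flat (Lemma~\ref{lem:pullback}).

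Several ideas come from earlier work. Part (1) and the product formula in (2) follow from \cite[Theorem 7.10 and Appendix III]{BEST}, as observed in \cite{Che25}. We include the short arguments for completeness and claim no novelty for them. The telescoping sum imitates the blow-up construction of $W_L$. Related cancellations, based on Aluffi's formula \cite{Alu}, occur in \cite[Section 3]{CAL} and \cite[Section 3]{Che26}, and \cite{Che26} also restricts tangent classes to strata. Controlling $\chi$ by $\chi(1)$ and restriction to boundary divisors is the idea behind the Ehrhart fans of Chan, Clader, Klivans, and Ross \cite{CCKR}. Computing genera by residues goes back to Hirzebruch \cite{Hir}, and was applied to blow-ups in \cite{BL,Wan}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the facts we quote and introduces the divisors $u_k$. Section~\ref{sec:tangent} proves all of Theorem~\ref{thm:main} except the recursive formula, which is proved in Section~\ref{sec:recursive}.

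\section{Preliminaries}\label{sec:prelim}

All matroids are loopless and of positive rank. For a flat $F$, the restriction is $M^F$ and the contraction is $M_F$. We extend scalars in Chow rings without comment.

\subsection{The varieties}

The torus $\TT=\mathbb{G}_m^E$, with coordinates $s_i$, acts on $X_E$. There is one invariant prime divisor $D_S$ for each nonempty proper subset $S\subset E$. The function $s_i/s_j$ vanishes along $D_S$ to order $\mathbf 1_{i\in S}-\mathbf 1_{j\in S}$. Each ordering $\sigma$ of $E$ gives an affine chart $V_\sigma$ with coordinates $s_{\sigma(j)}/s_{\sigma(j+1)}$, whose origin $p_\sigma$ is a fixed point. The divisor $D_S$ meets $V_\sigma$ exactly when $S$ is an initial segment of $\sigma$, and it meets $X_M$ exactly when $S$ is a flat. For a realization $L$, the variety $W_L$ is the closure in $X_E$ of the intersection of $\mathbb{P}L$ with the dense torus.

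\subsection{Chow ring of a matroid}

The ring $A^*(M)$ is generated by the classes $x_F=[D_F]$ of the nonempty proper flats. The relations say that $x_Fx_G=0$ for incomparable $F$ and $G$, and that $\alpha=\sum_{F\ni i}x_F$ does not depend on $i\in E$. Put
\[
\beta=\sum_Fx_F-\alpha,\qquad \alpha_F=\alpha-\sum_{F\subseteq G\subsetneq E}x_G\quad(F\text{ a nonempty flat}).
\]
The ring vanishes in degrees $\ge r$, so power series can be evaluated on divisors. The degree map $\deg=\deg_M\colon A^{r-1}(M)\to\mathbb{Z}$ satisfies $\deg(\alpha^{r-1})=1$ \cite[Section 5]{AHK}. We extend it by zero to the other degrees.

\begin{proposition}[{\cite[Corollary 1]{FY}}]\label{prop:FY}
Set $x_E=-\alpha$. A basis of $A^*(M)$ is given by the monomials $x_{F_1}^{m_1}\cdots x_{F_l}^{m_l}$, where $l\ge0$, the flats satisfy $\varnothing=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_l\subseteq E$, and $0<m_i<\rk F_i-\rk F_{i-1}$.
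\end{proposition}

Sorting these monomials by $F_1$ shows that the Chow polynomial $P_M(t)=\sum_p\dim A^p(M)\,t^p$ satisfies
\begin{equation}\label{eq:FY}
P_M(t)=\frac{1-t^r}{1-t}+\sum_{\varnothing\ne F\ne E}\frac{t-t^{\rk F}}{1-t}\,P_{M_F}(t).
\end{equation}
The first term counts $1,x_E,\dots,x_E^{r-1}$.

\subsection{K-theory and the Euler characteristic}

For $D\in A^1(M)$, let $\OO(D)\in K(M)$ be the class of the corresponding line bundle. The \emph{exceptional isomorphism} of \cite[Theorem 1.8]{LLPP} is the ring isomorphism $\zeta_M\colon K(M)\to A^*(M)$ that sends $\OO(-\alpha_F)$ to $1-\alpha_F$ for every nonempty flat $F$. By definition,
\[
\chi(\xi)=\deg\Bigl(\frac{\zeta_M(\xi)}{1-\alpha}\Bigr).
\]
The Todd class of the matroid Hirzebruch--Riemann--Roch formula is the unique $\operatorname{Todd}_M\in A^*(M)_{\mathbb{Q}}$ with $\chi(\xi)=\deg(\ch(\xi)\operatorname{Todd}_M)$ for all $\xi$. Its uniqueness comes from Poincar\'e duality \cite{AHK}, which we do not otherwise need.

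\subsection{Maps between Chow rings}

The next lemma expresses the fact that the star of a ray in a Bergman fan is a product of two Bergman fans.

\begin{lemma}[{Pullback map, \cite[Section 2.6]{BHMPW}}]\label{lem:pullback}
For a nonempty proper flat $F$, there is a graded ring homomorphism $\varphi_F\colon A^*(M)\to A^*(M^F)\otimes A^*(M_F)$ with $\varphi_F(\alpha)=1\otimes\alpha$ and
\[
\varphi_F(x_G)=\begin{cases}
x_G\otimes1,&G\subsetneq F,\\
-\alpha\otimes1-1\otimes\beta,&G=F,\\
1\otimes x_{G\setminus F},&G\supsetneq F,\\
0,&\text{otherwise.}
\end{cases}
\]
For $a\in A^*(M)$, the product $x_Fa$ depends only on $\varphi_F(a)$, and
\[
\deg_M(x_Fa)=(\deg_{M^F}\otimes\deg_{M_F})(\varphi_F(a)).
\]
\end{lemma}

One family of divisors behaves well under both $\varphi_F$ and $\zeta_M$.

\begin{definition}
A \emph{filter} is a set $U$ of nonempty flats that contains $E$ and is closed under passing to larger flats. Put
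\[
h_U=\alpha-\sum_{G\in U\setminus\{E\}}x_G.
\]
For $1\le k\le r$, let $u_k$ be the class $h_U$ of the filter of flats of rank at least $k$. Thus
\[
u_r=\alpha,\qquad u_{k+1}-u_k=\sum_{\rk F=k}x_F=S_{r-k}.
\]
\end{definition}

\begin{lemma}\label{lem:filter}
Let $U$ be a filter.
\begin{enumerate}
\item Let $F$ be a nonempty proper flat. If $F\in U$, then $\varphi_F(h_U)=h_{U'}\otimes1$, where $U'=\{G\in U:G\subseteq F\}$. If $F\notin U$, then $\varphi_F(h_U)=1\otimes h_{U''}$, where $U''=\{G\setminus F:F\subsetneq G\in U\}$.
\item We have $\zeta_M(\OO(-h_U))=1-h_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $F\notin U$, then no flat contained in $F$ lies in $U$, and the formula is immediate. If $F\in U$, then all flats containing $F$ lie in $U$. Their contribution, together with that of $\alpha$, is
\[
\varphi_F(\alpha_F)=1\otimes\alpha+(\alpha\otimes1+1\otimes\beta)-1\otimes(\alpha+\beta)=\alpha\otimes1.
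\]
The flats $G\subsetneq F$ supply the other terms of $h_{U'}\otimes1$.

(2) We use induction on $|U|$ and write $h=h_U$. If $U$ has a single minimal element $F$, then $h=\alpha_F$ and the claim is the definition of $\zeta_M$. Otherwise, let $F$ and $G$ be distinct minimal elements. Removing one or both gives smaller filters, with classes $h+x_F$, $h+x_G$, and $h+x_F+x_G$. Since $\zeta_M$ is multiplicative and $x_Fx_G=0$,
\[
\zeta_M(\OO(-h))=\frac{(1-h-x_F)(1-h-x_G)}{1-h-x_F-x_G}=1-h.\qedhere
\]
\end{proof}

In particular, for a nonempty proper flat $F$ of rank $k$,
\begin{equation}\label{eq:cut}
\varphi_F(u_j)=\begin{cases}u_j\otimes1,&j\le k,\\ 1\otimes u_{j-k},&j>k,\end{cases}
\qquad\text{and}\qquad\varphi_F(u_k)=\varphi_F(\alpha_F)=\alpha\otimes1.
\end{equation}

\section{The tangent class and its characteristic classes}\label{sec:tangent}

We first recall the definition of $Q_M$ and write $T_M$ in terms of the $u_k$. For an ordering $\sigma$ of $E$, let $b_k$ be the element at which the rank of the initial segments first reaches $k$, and let $B_\sigma=\{b_1,\dots,b_r\}$. A $\TT$-equivariant $K$-class on $X_E$ is determined by its restrictions to the fixed points.

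\begin{definition}[{\cite[Definition 3.9]{BEST}, \cite[Definition 3.1]{Che25}}]
The class $Q_M\in K(X_E)$ is the image of the equivariant class that restricts to $\sum_{j\notin B_\sigma}s_j^{-1}$ at each $p_\sigma$. The \emph{tangent class} is $T_M=i_M^*([T_{X_E}]-Q_M)$.
\end{definition}

\begin{proposition}\label{prop:split}
In $K(M)$ we have
\[
T_M=\sum_{k=1}^r\OO(u_k)+\sum_{k=1}^{r-1}\OO(u_{k+1}-u_k)-r.
\]
\end{proposition}

\begin{proof}
Fix $i\in E$. The divisor $\Delta_k=\sum_{S\ni i}D_S-\sum_{\rk S\ge k}D_S$ on $X_E$ restricts to $u_k$. An initial segment of $\sigma$ has rank at least $k$ exactly when it contains $b_k$, so $\Delta_k$ has local equation $s_i/s_{b_k}$ on $V_\sigma$. The fiber of $\OO(\Delta_k)$ at $p_\sigma$ therefore has character $s_i/s_{b_k}$. After twisting by the constant character $s_i^{-1}$, we see that $Q_M=n-\sum_k\OO(\Delta_k)$.

The toric residue sequence $0\to\Omega_{X_E}\to\OO^{n-1}\to\bigoplus_S\OO_{D_S}\to0$ gives, on dualizing,
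\[
[T_{X_E}]=n-1+\sum_S(\OO(D_S)-1).
\]
Only flats contribute on $X_M$. For disjoint effective divisors we have $(\OO(D)-1)(\OO(D')-1)=0$, so $\OO(D)-1$ is additive on them. Hence the flats of rank $k$ together contribute $\OO(u_{k+1}-u_k)-1$. Subtracting $i_M^*Q_M$ gives the formula.
\end{proof}

For a power series $q(x)$ with $q(0)=1$, put
\[
\Phi_q(a_1,\dots,a_m)=\prod_{k=1}^mq(a_k)\prod_{k=1}^{m-1}q(a_{k+1}-a_k),\qquad\Phi_q(M)=\Phi_q(u_1,\dots,u_r).
\]
Write $\tau(x)=x/(1-e^{-x})$. Chern and Todd classes are multiplicative, so Proposition~\ref{prop:split} has the following consequence.

\begin{corollary}\label{cor:product}
We have $c(T_M)=\Phi_{1+x}(M)$ and $\td(T_M)=\Phi_\tau(M)$. The first identity is the product formula of Theorem~\ref{thm:main}(2), since $u_{r-i}=\alpha-S_1-\dots-S_i$.
\end{corollary}

For $k\ge1$, define
\[
\rho_k(a,b)=\frac{q(a)^kq(b-a)-q(b)^k}{b-a}.
\]
This is a power series in $a$ and $b$, because the numerator vanishes when $a=b$.

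\begin{lemma}[Telescoping sum]\label{lem:telescope}
We have
\[
\Phi_q(M)=q(\alpha)^r+\sum_{k=1}^{r-1}\ \sum_{\rk F=k}x_F\,\rho_k(u_k,u_{k+1})\,\Phi_q(u_{k+1},\dots,u_r).
\]
\end{lemma}

\begin{proof}
Since $\sum_{\rk F=k}x_F=u_{k+1}-u_k$, the $k$th summand equals
\[
q(u_k)^{k-1}\Phi_q(u_k,\dots,u_r)-q(u_{k+1})^k\Phi_q(u_{k+1},\dots,u_r).\qedhere
\]
\end{proof}

\subsection{The realizable case}

We recall why $W_L$ is the zero scheme of a section of a bundle of class $Q_M$ \cite[Theorem 7.10]{BEST}, in a form that works over any field. Nothing later depends on this subsection.

\begin{proposition}\label{prop:realizable}
If $L\subseteq\Bbbk^E$ realizes $M$, then $T_M|_{W_L}=[T_{W_L}]$.
\end{proposition}

\begin{proof}
Let $s\in\TT$ act on $\Bbbk^E$ as multiplication by $s^{-1}$. For an ordering $\sigma$, the reduced echelon basis $v_1,\dots,v_r$ of $L$ has pivots $b_1,\dots,b_r$. The vectors $s_{b_k}s^{-1}v_k$ are regular and linearly independent on $V_\sigma$, and at $p_\sigma$ they are the coordinate vectors $e_{b_k}$. So the spaces $s^{-1}L$ extend to an equivariant subbundle $\mathcal S\subseteq X_E\times\Bbbk^E$, and the quotient bundle $\mathcal Q$ has class $Q_M$.

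Let $Z$ be the zero scheme of the section of $\mathcal Q$ given by $(1,\dots,1)$. It meets the dense torus in the same locus as $\mathbb{P}L$. It is also the fiber over $(1,\dots,1)$ of the equivariant projection $\mathcal S\to\Bbbk^E$, so $\TT\times Z$ is isomorphic to an open subset of the total space of $\mathcal S$. Thus $Z$ is smooth and irreducible of dimension $r-1$, and $Z=W_L$. Its codimension is the rank of $\mathcal Q$, so its normal bundle is $\mathcal Q|_{W_L}$. The normal bundle sequence proves the claim.
\end{proof}

\subsection{The Chow polynomial}

In this subsection we take
\[
g(x)=\frac{e^x-t}{e^x-1},\qquad q(x)=\frac{x\,g(x)}{1-t}=\frac{1-te^{-x}}{1-t}\,\tau(x).
\]
We write $[a^m]$ for the coefficient of $a^m$. The point of the next lemma is that its second formula does not involve $b$.

\begin{lemma}\label{lem:residue}
For $k\ge1$ and any complex number $t\ne1$,
\[
[a^{k-1}]\,q(a)^k=\frac{1-t^k}{(1-t)^k},\qquad[a^{k-1}]\,\rho_k(a,b)=\frac{t-t^k}{(1-t)^{k+1}}.
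\]
\end{lemma}

\begin{proof}
Put $w=e^a$ and consider the rational form
\[
\omega=g(a)^k\,da=\Bigl(\frac{w-t}{w-1}\Bigr)^k\frac{dw}{w}.
\]
Its residues at $w=0$ and $w=\infty$ are $t^k$ and $-1$. Its residue at $w=1$, that is, at $a=0$, is therefore $1-t^k$. This is the first formula.

The series $\rho_k$ converges near the origin, so for the second formula we may fix a small $b\ne0$. Since $[a^{k-1}](b-a)^{-1}=b^{-k}$,
\[
(1-t)^{k+1}[a^{k-1}]\,\rho_k(a,b)=\operatorname*{Res}_{a=0}\bigl(g(b-a)\,\omega\bigr)-(1-t)g(b)^k.
\]
Here $g(b-a)=(e^b-tw)/(e^b-w)$. Apart from $w=1$, the form $g(b-a)\,\omega$ can have poles only at $w=0$, $\infty$, and $e^b$. The residues there are $t^k$, $-t$, and $-(1-t)g(b)^k$. So the residue at $w=1$ is $t-t^k+(1-t)g(b)^k$, as required.
\end{proof}

\begin{theorem}\label{thm:chow}
The series $G_M(t)=\sum_{p\ge0}(-t)^p\deg\bigl(\ch(\wedge^p\Omega_M)\td(T_M)\bigr)$ equals $P_M(t)$. In particular, $\deg\td(T_M)=1$.
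\end{theorem}

\begin{proof}
The operation $\sum_p(-t)^p\wedge^p$ turns sums into products and sends a line bundle $\mathcal L$ to $1-t\mathcal L$. In Proposition~\ref{prop:split}, each of the $2r-1$ terms $\OO(D)$ thus contributes a factor $(1-te^{-D})\tau(D)=(1-t)q(D)$, and the term $-r$ contributes $(1-t)^{-r}$. Hence
\[
G_M(t)=(1-t)^{r-1}\deg\Phi_q(M).
\]
The right side lies in $\mathbb{Q}[t,(1-t)^{-1}]$, so we may treat $t$ as a complex number different from $1$.

Take degrees in Lemma~\ref{lem:telescope}. The first term gives $[a^{r-1}]q(a)^r$. By Lemma~\ref{lem:pullback} and \eqref{eq:cut}, a flat $F$ of rank $k$ gives
\[
(\deg_{M^F}\otimes\deg_{M_F})\Bigl(\rho_k(\alpha\otimes1,\,1\otimes u_1)\cdot\bigl(1\otimes\Phi_q(M_F)\bigr)\Bigr).
\]
The map $\deg_{M^F}$ extracts the coefficient of $\alpha^{k-1}$ in the first tensor factor. By Lemma~\ref{lem:residue}, the expression therefore equals $(t-t^k)(1-t)^{-k-1}\deg\Phi_q(M_F)$. Since $M_F$ has rank $r-k$, multiplying by $(1-t)^{r-1}$ yields
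\[
G_M(t)=\frac{1-t^r}{1-t}+\sum_{\varnothing\ne F\ne E}\frac{t-t^{\rk F}}{1-t}\,G_{M_F}(t).
\]
This is the recursion \eqref{eq:FY}, so $G_M=P_M$ by induction on $r$.
\end{proof}

\subsection{The Hirzebruch--Riemann--Roch formula}

The following theorem is part (3) of Theorem~\ref{thm:main}. Together with Theorem~\ref{thm:chow}, it also gives part (4).

\begin{theorem}\label{thm:HRR}
For every $\xi\in K(M)$, we have $\chi(\xi)=\deg(\ch(\xi)\td(T_M))$.
\end{theorem}

\begin{proof}
Put $\theta=\ch\circ\,\zeta_M^{-1}$ and $J_M=e^{-\alpha}\td(T_M)$. The map $\theta$ is a ring homomorphism, and $\theta(h_U)=1-e^{-h_U}$ for every filter $U$ by Lemma~\ref{lem:filter}(2). We prove by induction on $r$ that
\begin{equation}\label{eq:change}
\deg(\theta(a)J_M)=\deg(a)\qquad\text{for all }a\in A^*(M).
\end{equation}
The theorem is the case $a=\zeta_M(\xi)/(1-\alpha)$, for which $\theta(a)=e^\alpha\ch(\xi)$.

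For $a=1/(1-\alpha)$, equation \eqref{eq:change} says that $\deg\td(T_M)=1$, which holds by Theorem~\ref{thm:chow}. This element has constant term $1$. By linearity, it remains to treat $a=x_Fb$, where $F$ is a nonempty proper flat and $b\in A^*(M)$.

The classes $\alpha_F$ and $\alpha_F+x_F$ come from the filters of flats containing $F$ and strictly containing $F$. Hence
\[
\theta(x_F)=e^{-\alpha_F}-e^{-\alpha_F-x_F}=x_F\,\frac{e^{-\alpha_F}}{\tau(x_F)}.
\]
It also follows that the classes $h_U$ generate $A^*(M)$. Checking on these generators with Lemma~\ref{lem:filter}(1), we get $\varphi_F\circ\theta=(\theta\otimes\theta)\circ\varphi_F$.

Let $k=\rk F$ and apply $\varphi_F$ to $\td(T_M)=\Phi_\tau(u_1,\dots,u_r)$. The factor $\tau(u_{k+1}-u_k)$ becomes $\varphi_F(\tau(x_F))$. By \eqref{eq:cut}, the other factors become $\td(T_{M^F})\otimes\td(T_{M_F})$. Since $\varphi_F(\alpha_F)=\alpha\otimes1$ and $\varphi_F(\alpha)=1\otimes\alpha$, we obtain
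\[
\varphi_F\Bigl(\frac{e^{-\alpha_F}}{\tau(x_F)}\,J_M\Bigr)=J_{M^F}\otimes J_{M_F}.
\]
Lemma~\ref{lem:pullback} and the induction hypothesis for $M^F$ and $M_F$ now give
\begin{align*}
\deg(\theta(x_Fb)J_M)&=(\deg\otimes\deg)\bigl((\theta\otimes\theta)(\varphi_F(b))\cdot(J_{M^F}\otimes J_{M_F})\bigr)\\
&=(\deg\otimes\deg)(\varphi_F(b))=\deg(x_Fb).\qedhere
\end{align*}
\end{proof}

\begin{remark}
Lemma~\ref{lem:filter}(2) is close to the computations with simple Chern roots in \cite[Section 10]{BEST}. For the filter of flats that meet a nonempty set $S$, the class $-h_U$ is the class $\beta_S$ of \cite{Che25}. So the lemma also recovers the identity $\zeta_M(\OO(\beta_S))=1+\beta_S$ of \cite[Theorem 1.3(2)]{Che25}.
\end{remark}

\section{The recursive formula for the Chern class}\label{sec:recursive}

It remains to prove the second formula in Theorem~\ref{thm:main}(2). The polynomials $C_m\in\mathbb{Z}[x,y_1,\dots,y_{m-1}]$, called $T_m$ in \cite[Theorem 4.1]{Che25}, are defined by $C_0=1$ and, for $m\ge1$,
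\begin{equation}\label{eq:Cm}
C_m=(1+x)^{m+1}+\sum_{j=1}^{m-1}C_{j-1}\sum_{i=0}^{m+1-j}\binom{m+1-j}{i}\bigl((1+y_j)(1-y_j)^i-1\bigr)\Bigl(x-\sum_{l=1}^{j-1}y_l\Bigr)^{m+1-j-i}.
\end{equation}

\begin{theorem}\label{thm:recursive}
In the integral Chow ring, $c(T_M)=C_{r-1}(\alpha,S_1,\dots,S_{r-2})$.
\end{theorem}

\begin{proof}
We use induction on $r$. For $r=1$ both sides equal $1$. For $r\ge2$, apply Lemma~\ref{lem:telescope} with $q(x)=1+x$. The first term is $(1+\alpha)^r$. The summand $k=1$ vanishes by Lemma~\ref{lem:pullback}, because $\rho_1(a,b)=a$ and $\varphi_F(u_1)=\alpha\otimes1=0$ when $\rk F=1$.

Let $2\le k\le r-1$ and put $j=r-k$. For a flat $F$ of rank $k$, the contraction $M_F$ has rank $j$. By \eqref{eq:cut} and induction, $\varphi_F$ sends both $\Phi_q(u_{k+1},\dots,u_r)$ and $C_{j-1}(\alpha,S_1,\dots,S_{j-2})$ to $1\otimes c(T_{M_F})$. By Lemma~\ref{lem:pullback}, we may replace the former by the latter in the $k$th summand. Since $u_k=u_{k+1}-S_j$, the remaining factor of that summand is
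\begin{align*}
S_j\,\rho_k(u_k,u_{k+1})&=(1+S_j)(1-S_j+u_{k+1})^k-(1+u_{k+1})^k\\
&=\sum_{i=0}^k\binom ki\bigl((1+S_j)(1-S_j)^i-1\bigr)u_{k+1}^{k-i}.
\end{align*}
As $u_{k+1}=\alpha-S_1-\dots-S_{j-1}$, the $k$th summand is the $j$th term of \eqref{eq:Cm} for $m=r-1$. This completes the proof, and with it the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
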